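\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\G}{{\mathcal G}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{V_\partial}
\newcommand{\bW}{W_\partial}
\newcommand{\bB}{B_\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Odd multigraphs and the Kenyon--Shi formula for planar $3$-webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kenyon and Shi which expresses the partition
functions of reduced $3$-webs in terms of the boundary measurement matrix.
All signs are obtained from one local computation, which extends Kasteleyn's theorem from
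dimer covers to multigraphs with odd degrees. The proof also removes the second of the two
nondegeneracy assumptions in the original theorem.
\end{abstract}

\section{Introduction}

When several dimer covers of a graph in a disk are superimposed, they join the boundary
vertices in a random pattern. For two covers the pattern is a planar pairing, and Kenyon and
Wilson \cite{KW} computed its law from a matrix $X$ of boundary measurements. For three covers
the pattern is a web, which can be expanded in Kuperberg's basis of \emph{reduced} webs
\cite{Kuperberg}. Lam \cite{Lam} and Fraser, Lam and Le \cite{FLL} showed that this expansion
depends only on the boundary measurements. In \cite[Theorem 4]{KS} Kenyon and Shi made it
explicit: the normalized partition function of a reduced web $\lambda$ is
$$P_\lambda=\pm\sum_\tau\P_{\lambda,\tau}X_\tau.$$
Here $\tau$ runs over partitions of the boundary vertices into pairs and triples, the integers
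$\P_{\lambda,\tau}$ do not depend on the graph, and $X_\tau$ is an explicit polynomial in the
entries of $X$. See \cite{LLR} for the relation of the resulting probabilities to conformal blocks.

The difficulty in this formula lies in the signs. The proof in \cite{KS} attaches three signs to
each coloring of the boundary, one of which is defined using a positivity result from \cite{DKS}.
It compares them by building auxiliary planar graphs and following each sign as boundary
vertices are moved, recolored and exchanged. This covers the case of equally many black and white
boundary vertices. The general case is reduced to it by attaching gadgets and taking a limit of
edge weights.

We give here a direct proof (Theorem \ref{main}) which needs none of these steps. The only result
about webs that it quotes is Kuperberg's basis theorem, which is already needed to define
$P_\lambda$. It applies whenever $X$ is defined. In particular it does without the second matching
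assumed in \cite[Section 2.1]{KS}, as Kenyon and Shi expected to be possible.

The closest earlier work is the trace theorem of Douglas, Kenyon and Shi \cite{DKS}, which writes
a sum of web traces on a graph without boundary as a single determinant. Tata \cite{Tata} reproved
it using spin structures, and Kenyon and Ovenhouse \cite{KO} extended it to vertices of varying
multiplicity. We take the single determinant, and its expansion over colored multiwebs, from
these papers. In fact the first identity of Lemma \ref{Zlem} can be obtained from
\cite[Theorem 3]{KO}, by giving the boundary vertices multiplicity one and absorbing their colors
into the connection. We do not use that theorem. Its proof passes between multiwebs by moves along
arbitrary cycles, and so requires an induction for the product of Kasteleyn signs on a cycle, a
parity count of what the cycle encloses, and a count of the colors passed at each of its vertices.
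Our contribution is to replace all of this with Lemma \ref{signs}, where the set of configurations
is enlarged so that only single faces occur and no edge is ever moved. Related ideas appear in
Norine's extension of Pfaffian sign arguments from matchings to $T$-joins \cite{Norine}, and in
Speyer's topological proof of Kasteleyn's theorem for graphs with boundary \cite{Speyer}.
Kogan \cite{Kogan} uses a Pfaffian analog of the determinant $\det X^c$ below to study groves.

The proof goes as follows. A multiweb has degree $3$ at internal vertices and degree $1$ on the
boundary, and we remember only that these numbers are odd. Every multigraph with odd degrees has a
natural sign, and the Kasteleyn rule says exactly that this sign is unchanged when the boundary
of a face is added. So the sign is constant (Lemma \ref{signs}). It follows that the partition
function is a determinant, which we Schur reduce to the boundary (Lemma \ref{Zlem}). The terms
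of the reduced determinant give the $X_\tau$, and we finish as in \cite{KS} by comparing
coefficients in Kuperberg's basis.

\section{Definitions and background}

\subsection{The graph}

Throughout, $\G=(V,E)$ is a finite simple bipartite graph embedded in a closed disk, with edge
weights $\nu_e>0$. A set $\bV=\bW\cup\bB$ of white and black vertices on the boundary circle is
given. These are the \emph{nodes}; the other vertices are \emph{internal}, and form the sets
$W_{int}$ and $B_{int}$. As in \cite{KS} we suppose that
\begin{equation}\label{balance}
N:=|B_{int}|-|W_{int}|\ge0\qquad\text{and}\qquad|\bW|-|\bB|=3N.
\end{equation}
The \emph{positive order} of the edges around a vertex is the counterclockwise order if the
vertex is black, and the clockwise order if it is white.

\subsection{Multiwebs and traces}

The \emph{degree} of a function $m:E\to\Z_{\ge0}$ at a vertex $v$ is $\sum_{e\ni v}m_e$.
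We call $m$ a \emph{multiweb} if its degree is $1$ at the nodes and $3$ at all other vertices.
Its weight is $\nu(m)=\prod_e\nu_e^{m_e}$. A vertex is \emph{trivalent} in $m$ if it meets three
edges of multiplicity $1$.

A \emph{coloring} of $m$ gives each edge $e$ a set of $m_e$ colors from $\{1,2,3\}$, so that each
internal vertex sees each color once. Each node then sees a single color. The \emph{local sign}
at a trivalent vertex is $+1$ if its colors, read in positive order, are a cyclic shift of
$1,2,3$, and is $-1$ otherwise. The sign of the coloring is the product of the local signs at the
trivalent vertices. For $c:\bV\to\{1,2,3\}$, the \emph{trace} $\Tr_m(c)$ is the sum of the signs
of the colorings of $m$ with node colors $c$.

Identifying the colors with a basis of $\R^3$ at white nodes, and with the dual basis at black
nodes, we can also regard a function of $c$ as a multilinear function of $|\bW|$ vectors and
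$|\bB|$ covectors.

\subsection{Reduced webs}\label{reduced}

A \emph{web} is a bipartite graph embedded in the disk, up to isotopy, which has degree $1$ at the
nodes and degree $3$ at its other vertices. Parallel edges and loops without vertices are allowed.
Its trace is defined by the rule above. The trace is a contraction of determinant tensors, one
for each trivalent vertex, so it is $\SL_3$-invariant; this remains true for diagrams with
crossings. A web is \emph{reduced} if it has no internal face with $0$, $2$ or $4$ sides. Let
$\Lambda$ be the set of all reduced webs on the given nodes. Kuperberg's theorem \cite{Kuperberg}
states that $\{\Tr_\lambda\}_{\lambda\in\Lambda}$ is a basis of the space of $\SL_3$-invariant
multilinear functions.

A multiweb $m$ becomes a web with the same trace when we erase its tripled edges and replace each
alternating chain of single and doubled edges by one edge or loop. Hence there are unique numbers
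$C_\lambda(m)$ with
\begin{equation}\label{mred}
\Tr_m=\sum_{\lambda\in\Lambda}C_\lambda(m)\Tr_\lambda.
\end{equation}
In \cite{KS} these are computed by skein relations. The result is the same, since those relations
preserve traces.

\subsection{Kasteleyn matrix and boundary measurement matrix}\label{Kast}

Fix \emph{Kasteleyn signs} $\kappa_e=\pm1$ on the edges: their product around a bounded face of
length $2k$ is $(-1)^{k-1}$. As usual an edge with the face on both sides is counted twice, and if
$\G$ is disconnected then ``face'' means a face of one component taken by itself. The
\emph{Kasteleyn matrix} $K$ has white rows and black columns, with $K_{wb}=\kappa_{wb}\nu_{wb}$
for $wb\in E$ and $K_{wb}=0$ otherwise.

Choose a set $B_{int}^*$ of $N$ internal black vertices, and let $D$ be the square submatrix of
$K$ with rows $W_{int}$ and columns $B_{int}\setminus B_{int}^*$. Our one nondegeneracy
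assumption is that
$$\Delta:=\det D\ne0.$$
Order the white vertices and the black vertices once and for all, putting those of $D$ last. The
\emph{boundary measurement matrix} $X$ is defined by
$$K=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad X=A-BD^{-1}C.$$
Its rows are indexed by $\bW$ and its columns by $\bB\cup B_{int}^*$.

This includes the setting of \cite{KS}. There one is given a matching which covers all internal
vertices and avoids the black nodes, and $B_{int}^*$ is the set of vertices that it matches to
white nodes. The subgraph induced on the vertices of $D$ then has a dimer cover. The omitted
vertices are nodes or neighbors of nodes, so no cycle of the subgraph encloses one of them, and
the signs still satisfy the face rule. Thus $\Delta\ne0$ by Kasteleyn's theorem \cite{Kasteleyn},
which is reproved in the next subsection.

\subsection{Signs}

An \emph{odd multigraph} is a function $m:E\to\Z_{\ge0}$ whose degree at every vertex is odd.
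Multiwebs and dimer covers are examples. We draw $m$ with $m_e$ parallel \emph{strands} along
each edge $e$.

Go through the white vertices in order, and at each one write down its strands in positive order.
This is the \emph{white word} of $m$. Define the \emph{black word} in the same way. Each word
contains every strand once; let $\sgn(m)$ be the signature of the permutation taking one word to
the other. It does not matter at which strand we start reading around a vertex, because a cyclic
shift of an odd number of letters is even. Put
$$s(m)=\sgn(m)\prod_{e}\kappa_e^{m_e}.$$

\begin{lemma}\label{signs}
The sign $s(m)$ is the same for all odd multigraphs $m$.
\end{lemma}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,0) rectangle (3,3);
\draw[blue,thick] (0,0) to[bend left=18] node[above]{$a_1$} (3,0);
\draw[blue,thick] (3,0) to[bend left=18] node[left]{$a_2$} (3,3);
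\draw[blue,thick] (3,3) to[bend left=18] node[below]{$a_3$} (0,3);
\draw[blue,thick] (0,3) to[bend left=18] node[right]{$a_4$} (0,0);
\draw[blue,thick] (6,1.5) to[bend right=22] node[below]{$a_1$} (8.5,1.5);
\draw[blue,thick] (8.5,1.5) to[bend right=22] node[above]{$a_2$} (6,1.5);
\fill (0,0) circle (.09);
\fill (3,3) circle (.09);
\fill (6,1.5) circle (.09);
\draw[fill=white] (3,0) circle (.09);
\draw[fill=white] (0,3) circle (.09);
\draw[fill=white] (8.5,1.5) circle (.09);
\node[below left] at (0,0) {$a_1a_4$};
\node[below right] at (3,0) {$a_1a_2$};
\node[above right] at (3,3) {$a_3a_2$};
\node[above left] at (0,3) {$a_3a_4$};
\node[left] at (5.9,1.5) {$a_1a_2$};
\node[right] at (8.6,1.5) {$a_1a_2$};
\end{tikzpicture}
\end{center}
\caption{\label{ring}A ring in a face and a ring along an edge. Each corner is labeled with its
two strands in positive order.}
\end{figure}

\begin{proof}
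Add to $m$ a \emph{ring} of $2k$ new strands, of one of two kinds (Figure \ref{ring}): either one
strand along each side of a bounded face of length $2k$, drawn inside the face, or two neighboring
strands along a single edge, in which case $k=1$. The result is again odd, and in both cases
$\prod_e\kappa_e^{m_e}$ is multiplied by $(-1)^{k-1}$.

Call the new strands $a_1,\dots,a_{2k}$ counterclockwise around the ring, so that we pass from
$a_1$ to $a_2$ at a white vertex. Start the reading at each vertex with an old strand. Then each
corner of the ring inserts two adjacent letters into one of the words, namely
$$\begin{array}{lllll}
a_1a_2,&a_3a_4,&\dots,&a_{2k-1}a_{2k}&\quad\text{into the white word,}\\
a_3a_2,&a_5a_4,&\dots,&a_1a_{2k}&\quad\text{into the black word.}
\end{array}$$
Moving two adjacent letters together is an even permutation, so we may move these pairs to the
ends of their words, in the order displayed. The two endings differ by a $k$-cycle on
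$a_1,a_3,\dots,a_{2k-1}$. Thus $\sgn(m)$ is also multiplied by $(-1)^{k-1}$, and $s(m)$ is unchanged.

Now let $m$ and $m'$ be odd. The edges where $m-m'$ is odd form a subgraph with even degrees.
This is an edge-disjoint union of cycles, hence a sum modulo $2$ of boundaries of bounded faces.
After adding rings in those faces to $m$ we have $m\equiv m'\pmod2$. Adding rings along edges
then takes both $m$ and $m'$ to $\max(m,m')$.
\end{proof}

We write $\eps_K$ for the common value of $s(m)$, and put $\eps_K=1$ if there is no odd multigraph.
With the vertex order fixed, it depends only on the Kasteleyn signs. If $m$ is a dimer cover of
$\G$ then $s(m)\nu(m)$ is its term in $\det K$. So the lemma contains Kasteleyn's theorem, and when
$\G$ has a dimer cover $\eps_K$ is the sign of $\det K$, as in \cite{KS}.

\subsection{Partition function}

The \emph{partition function} is $Z=\sum_m\nu(m)\Tr_m$, where the sum is over multiwebs.
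The partition function of a reduced web $\lambda$ is $C_\lambda=\sum_m\nu(m)C_\lambda(m)$, which is
zero if $\lambda$ does not arise from $\G$. We normalize it as $P_\lambda=C_\lambda/\Delta^3$.
By (\ref{mred}),
\begin{equation}\label{Zdef}
Z=\Delta^3\sum_{\lambda\in\Lambda}P_\lambda\Tr_\lambda.
\end{equation}
For node colors $c$ with $Z(c)\ne0$, the connection probability of $\lambda$ is
$C_\lambda\Tr_\lambda(c)/Z(c)$.

Fix any node colors $c$. Give each internal vertex $v$ three copies $(v,1)$, $(v,2)$, $(v,3)$, and
each node $v$ the single copy $(v,c(v))$. For a matrix $M$ whose rows and columns are indexed by
vertices, let $M^c$ be the matrix indexed by their copies, in lexicographic order, with entries
$$M^c_{(w,i),(b,j)}=M_{wb}\,\delta_{ij}.$$
Both $K^c$ and $X^c$ are square, by (\ref{balance}).

\begin{lemma}\label{Zlem}
For every $c$ we have $\eps_KZ(c)=\det K^c=\Delta^3\det X^c$.
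\end{lemma}

\begin{proof}
A bijection $\sigma$ from rows to columns which gives a nonzero term of $\det K^c$ is the same
thing as a colored multiweb $m$ with node colors $c$: the edge $wb$ carries color $i$ when
$\sigma(w,i)=(b,i)$. The term is $(-1)^\sigma\nu(m)\prod_e\kappa_e^{m_e}$.

Distribute the colors of each edge among its strands in any way, so that each strand belongs to
one row and one column. Sorting the strands at each vertex by color turns the white word into the
list of rows and the black word into the list of columns. Hence
$$(-1)^\sigma=\sgn(m)\prod_{v\text{ internal}}\ell_v,$$
where $\ell_v$ is the signature of the sorting at $v$. At a trivalent vertex $\ell_v$ is the local
sign. The other internal vertices are paired off by the edges of multiplicity $2$ or $3$. The
strands of such an edge are read in the same order at its two ends, so the ends see the same
cyclic order of colors and their factors cancel. The term is therefore $s(m)\nu(m)$ times the sign
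of the coloring. Summing and using Lemma \ref{signs} gives the first identity.

The blocks of $K^c$ are $A^c,B^c,C^c$ and $D^c=D\otimes I_3$. The last has determinant $\Delta^3$
and inverse $D^{-1}\otimes I_3$, so its Schur complement is $A^c-B^c(D^{-1}\otimes I_3)C^c=X^c$.
This gives the second identity.
\end{proof}

\section{Examples}

Before deducing the general formula we try Lemma \ref{Zlem} on two small cases. They are not used
in the proof.

\subsection{$(b,w,w,w,w)$}

Let the nodes be $b_1,w_1,w_2,w_3,w_4$ counterclockwise, and let $B_{int}^*=\{b_2\}$. Let $\lambda$
be the reduced web consisting of an edge $b_1w_1$ and a tripod on $w_2,w_3,w_4$. In each of the two
other reduced webs, $w_1$ and $w_2$ have a common neighbor. So for the node colors $c=(1,1,1,2,3)$
their traces vanish, while $\Tr_\lambda(c)=1$. By (\ref{Zdef}) and Lemma \ref{Zlem},
$$\eps_KP_\lambda=\det\begin{pmatrix}
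X_{11}&X_{12}&0&0\\X_{21}&X_{22}&0&0\\0&0&X_{32}&0\\0&0&0&X_{42}
\end{pmatrix}=(X_{11}X_{22}-X_{12}X_{21})X_{32}X_{42},$$
in agreement with \cite[Section 3.3]{KS}.

\subsection{$(w,w,w,b,b,b)$}

Let the nodes be $w_1,w_2,w_3,b_3,b_2,b_1$ counterclockwise. Let $\G$ be the tree with internal
vertices $w_4,b_4$, an edge $w_4b_4$, and edges $x_i=w_ib_4$ and $y_i=w_4b_i$ for $i=1,2,3$. Take
all weights and signs equal to $1$. This graph has no dimer cover, so it is excluded in \cite{KS},
but $\Delta=1$ and all entries of $X$ equal $-1$.

The only multiweb consists of two tripods. Its white word is $x_1x_2x_3y_1y_2y_3$ and its black
word is $y_1y_2y_3x_1x_2x_3$, so $\eps_K=-1$. If $w_i$ and $b_i$ have color $i$ then $X^c=-I_3$, and
$\eps_K\Delta^3\det X^c=1$ is indeed the trace of the two tripods.

\section{Reduction matrix}

\subsection{The matrix $\P$}

A \emph{$3$-partition} divides the nodes into pairs, each with one white and one black node, and
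$N$ triples of white nodes. No planarity is required. Let $\Pi$ be the set of $3$-partitions.
Draw $\tau\in\Pi$ with a chord for each pair and a tripod with black center for each triple, and
let $\Tr_\tau$ be the trace of this diagram. Explicitly, call $\tau$ \emph{compatible} with $c$ if
each pair has a single color and each triple has all three. In that case $\Tr_\tau(c)$ is a
product of one factor $-1$ for each triple on which the colors $1,2,3$ run clockwise. Otherwise
$\Tr_\tau(c)=0$.

The \emph{reduction matrix} $\P$ is defined by
\begin{equation}\label{taured}
\Tr_\tau=\sum_{\lambda\in\Lambda}\P_{\lambda,\tau}\Tr_\lambda.
\end{equation}
As in Section \ref{reduced}, its entries are the integers obtained by reducing the diagram of
$\tau$ with skein relations.

\subsection{The polynomials $X_\tau$}

Let $\tilde X$ be the square matrix obtained from $X$ by repeating the column of each
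$b\in B_{int}^*$ three times, as consecutive columns $(b,1),(b,2),(b,3)$. For a bijection $\rho$
from rows to columns, let $\tilde X_\rho=(-1)^\rho\prod_w\tilde X_{w,\rho(w)}$ be the corresponding
term of $\det\tilde X$.

Let $\tau\in\Pi$, and let $\alpha$ be a bijection from the triples of $\tau$ to $B_{int}^*$.
We get a bijection $\pi(\tau,\alpha)$ from rows to columns by sending the white node of each pair
to its partner, and the nodes of each triple $t$, taken counterclockwise, to
$(\alpha(t),1),(\alpha(t),2),(\alpha(t),3)$. Following \cite{KS}, set
$$X_\tau=\sum_\alpha\tilde X_{\pi(\tau,\alpha)}.$$
This does not depend on which node of a triple is taken first, since $3$-cycles are even.

\subsection{Main result}

\begin{theorem}\label{main}
If $\Delta\ne0$, then for every reduced web $\lambda$
$$P_\lambda=\eps_K\sum_{\tau\in\Pi}\P_{\lambda,\tau}X_\tau.$$
The sign $\eps_K$ is determined by the Kasteleyn signs, and depends neither on $\lambda$ nor on
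the weights.
\end{theorem}

\begin{proof}
Fix $c$. The matrix $X^c$ is $\tilde X$ with zeros wherever the row and the column have different
colors. So $\det X^c$ is the sum of $\tilde X_\rho$ over the color-preserving bijections $\rho$.

Each $\rho$ determines a pair $(\tau,\alpha)$: match each black node with its preimage, and let
$\alpha^{-1}(b)$ be the preimage of the three columns of $b$. A given $(\tau,\alpha)$ comes from
exactly one color-preserving $\rho$ if $\tau$ is compatible with $c$, and from none otherwise.
This $\rho$ uses the same entries of $X$ as $\pi(\tau,\alpha)$. It differs from $\pi(\tau,\alpha)$
by a permutation of each triple, which is odd exactly when the colors of the triple run clockwise.
Thus $\tilde X_\rho=\Tr_\tau(c)\tilde X_{\pi(\tau,\alpha)}$, and
$$\det X^c=\sum_{\tau\in\Pi}X_\tau\Tr_\tau(c).$$

Since this holds for all $c$, Lemma \ref{Zlem} together with (\ref{Zdef}) and (\ref{taured}) gives
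$$\sum_\lambda P_\lambda\Tr_\lambda=\eps_K\sum_\tau X_\tau\Tr_\tau
=\sum_\lambda\Big(\eps_K\sum_\tau\P_{\lambda,\tau}X_\tau\Big)\Tr_\lambda.$$
The $\Tr_\lambda$ are linearly independent, so their coefficients agree.
\end{proof}

\begin{thebibliography}{DKS24}

\bibitem[DKS24]{DKS}
D.~C. Douglas, R.~Kenyon and H.~Shi.
Dimers, webs, and local systems.
\emph{Trans. Amer. Math. Soc.} 377 (2024). arXiv:2205.05139.

\bibitem[FLL19]{FLL}
C.~Fraser, T.~Lam and I.~Le.
From dimers to webs.
\emph{Trans. Amer. Math. Soc.} 371 (2019), 6087--6124.

\bibitem[Kas63]{Kasteleyn}
P.~W. Kasteleyn.
Dimer statistics and phase transitions.
\emph{J. Math. Phys.} 4 (1963), 287--293.

\bibitem[KO23]{KO}
R.~Kenyon and N.~Ovenhouse.
Higher-rank dimer models.
arXiv:2312.03087.

\bibitem[KS23]{KS}
R.~Kenyon and H.~Shi.
Planar $3$-webs and the boundary measurement matrix.
arXiv:2312.14761.

\bibitem[KW11]{KW}
R.~Kenyon and D.~Wilson.
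Boundary partitions in trees and dimers.
\emph{Trans. Amer. Math. Soc.} 363 (2011), 1325--1364.

\bibitem[Kog26]{Kogan}
D.~Kogan.
Electrical networks and symplectic invariants.
arXiv:2610.07539.

\bibitem[Kup96]{Kuperberg}
G.~Kuperberg.
Spiders for rank $2$ Lie algebras.
\emph{Comm. Math. Phys.} 180 (1996), 109--151.

\bibitem[LLR24]{LLR}
A.~Lafay, I.~Le and J.~Roussillon.
Degenerate conformal blocks for the $W_3$ algebra at $c=2$ and connection probabilities in the
triple dimer model.
arXiv:2402.12013.

\bibitem[Lam15]{Lam}
T.~Lam.
Dimers, webs, and positroids.
\emph{J. London Math. Soc.} 92 (2015), 633--656.

\bibitem[Nor08]{Norine}
S.~Norine.
Pfaffian graphs, $T$-joins and crossing numbers.
\emph{Combinatorica} 28 (2008), 89--98.

\bibitem[Spe15]{Speyer}
D.~E. Speyer.
Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian.
arXiv:1510.03501.

\bibitem[Tat24]{Tata}
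S.~Tata.
Rank-$N$ dimer models on surfaces.
arXiv:2408.12066.

\end{thebibliography}

\end{document}
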